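\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\McN}{\mathcal M([0,1])}
\newcommand{\Mone}{\mathfrak M_1}
\newcommand{\f}{\mathsf f}

\title[Short proofs for word problems in Elliott monoids]
{Short proofs for the word problems of the Farey AF algebra
and its quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundici proved that the Farey AF algebra $\Mone$, its
Behncke-Leptin quotients and many of its Effros-Shen quotients
$\mathfrak F_\theta$ have polynomial time word problems. His proofs
study the derivatives and break points of piecewise linear
functions. We obtain the theorem for $\Mone$ from one inequality,
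applied to a counterexample of least denominator. Piecewise
linearity plays no role. For the quotients it is enough to evaluate
a formula once, on pairs of small integers. We also determine
exactly when $\mathfrak F_\theta$ has a polynomial time word
problem, show that $\mathfrak F_{\pi-3}$ has one, and recover
Mundici's two theorems on G\"odel incompleteness.
\end{abstract}

\maketitle

\section{Foreword}

By Elliott's theorem \cite{ell}, a unital AF algebra $\mathfrak B$
is determined by the Murray-von Neumann classes of its projections,
with their partial addition. When these classes form a lattice, the
addition extends to a total operation $\oplus$, and together with
complementation it makes them an involutive monoid
$E(\mathfrak B)$, \cite{munpan}. For the Farey algebra $\Mone$ of
\cite{mun-adv, boc} this monoid has a single generator. Classes of
projections of $\Mone$ and of its quotients are therefore named by
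formulas in one variable, and one can ask how hard it is to
recognize two names of the same class.

The main result of \cite{mun-word} is that polynomial time suffices
for $\Mone$ (Theorem 5.2 there), and likewise for its
Behncke-Leptin quotients and a large family of Effros-Shen quotients
(\S\S 6--7 there). The Behncke-Leptin algebras had also been studied
in \cite{mun-bl}. In \cite{mun-red} these results are carried over
to other decision problems by polynomial time reductions.

Earlier arguments rest on the geometry of the piecewise linear
function coded by a formula. In \cite{mun-word} one bounds its
one-sided derivatives, codes the distance of two formulas by a
third, and locates a maximum of the distance where two linear pieces
meet. Looking for counterexamples among vertices goes back to
\cite{mun-np}. Aguzzoli and Ciabattoni \cite{agucia} refined this
method to get bounds on denominators, for any number of variables,
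which Aguzzoli \cite{agu-tight} showed to be asymptotically tight.
Their one-variable bound also yields the theorem for $\Mone$, with a
better constant than ours.

Our proof, in Theorem \ref{theorem:farey}, uses just two properties
of the operations $1-u$ and $\min(1,u+v)$: they do not increase
distances in any argument, and they introduce no new denominators.
These are played against each other as in Liouville's classical
argument on rational approximation.

For the quotients we use Lemma \ref{lemma:evaluation}, which
evaluates a formula at a point by carrying along a linear
polynomial. This device is not new: Mio and Simpson
\cite[\S 3]{miosim} use it to compute fixed points in the
\L ukasiewicz $\mu$-calculus. What we exploit is that here the
coefficients are integers bounded by the length of the formula.
Theorems \ref{theorem:bl} and \ref{theorem:es} and Corollary
\ref{corollary:examples} then give all the results of
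\cite[\S\S 6--7]{mun-word} on polynomial time. They add a converse,
and a polynomial bound for the algebra $\mathfrak F_{\pi-3}$ of
\cite[Problem 8.5]{mun-word}. G\"odel incompleteness is treated in
Section \ref{section:goedel}.

The reader needs only elementary arithmetic and the notion of a
polynomial time algorithm. The facts quoted in the next section
translate the problems into questions about functions on $[0,1]$,
and contain no complexity estimate.

\section{The Farey AF algebra $\Mone$ and its primitive quotients}

Equip $[0,1]$ with the operations $u^*=1-u$ and
$u\oplus v=\min(1,u+v)$. They act pointwise on the set $\McN$ of
continuous functions $[0,1]\to[0,1]$ having finitely many linear
pieces, each with integer coefficients. An {\it ideal} of $\McN$ is
a nonempty subset which is closed downward and closed under
$\oplus$. We recall three standard facts.

\smallskip
(a) \cite{mun-adv, munpan, cigdotmun} The monoid $E(\Mone)$ may be
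identified with $\McN$, and is generated by the identity function.

\smallskip
(b) \cite[\S 9]{eff}, \cite[\S\S 1.2, 7.2]{cigdotmun} The closed
two-sided ideals $\mathfrak I$ of $\Mone$ correspond bijectively to
the ideals $\mathfrak i$ of $\McN$. The monoid
$E(\Mone/\mathfrak I)$ is obtained from $\McN$ by identifying $f$
and $g$ whenever $|f-g|\in\mathfrak i$.

\smallskip
(c) \cite{mun-adv, boc} The primitive ideals of $\Mone$ correspond
to the following ideals, where $r$ is rational:
\begin{align*}
\mathfrak j_\theta&=\{f\mid f(\theta)=0\},
 &&0\le\theta\le1,\\
\mathfrak j_r^+&=\{f\mid f=0\text{ on }(r,r+\epsilon)
 \text{ for some }\epsilon>0\}, &&0\le r<1,\\
\mathfrak j_r^-&=\{f\mid f=0\text{ on }(r-\epsilon,r)
 \text{ for some }\epsilon>0\}, &&0<r\le1.
\end{align*}
The quotient given by $\mathfrak j_\theta$ is a matrix algebra for
rational $\theta$, and is the Effros-Shen algebra
$\mathfrak F_\theta$ otherwise. The ideals $\mathfrak j_r^\pm$ give
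the Behncke-Leptin quotients $\mathcal A_{k,q}$.

\section{The word problem of $\Mone$}

\subsubsection*{Formulas and their functions}
{\it Formulas} are the strings built from $0$ and $X$ by the rules
$\alpha\mapsto\alpha^*$ and
$\alpha,\beta\mapsto(\alpha\oplus\beta)$. They can be recognized and
parsed in polynomial time. We write $\|\phi\|$ for the number of
symbols in $\phi$, and $\f_\phi(x)$ for the value of $\phi$ in
$[0,1]$ when $X$ has the value $x$.

\begin{definition}[\cite{mun-word}]
Let $\mathfrak I$ correspond to $\mathfrak i$ as in (b). The
{\it word problem} of $\Mone/\mathfrak I$ is:

\smallskip\noindent
$\mathsf{INSTANCE}$: A pair $(\phi,\psi)$ of formulas.

\smallskip\noindent
$\mathsf{QUESTION}$: Does $|\f_\phi-\f_\psi|$ belong to
$\mathfrak i$?
\end{definition}

For $\Mone$ itself the question is whether $\f_\phi=\f_\psi$. From
now on $n=\|\phi\|+\|\psi\|$ is the length of the instance.

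\begin{theorem}
\label{theorem:farey}
There is a polynomial time algorithm for the word problem of
$\Mone$.
\end{theorem}

\begin{proof}
Put $h=\f_\phi-\f_\psi$. The set $\{0,1/q,\dots,1\}$ is closed under
$^*$ and $\oplus$, so
\begin{equation}
\label{equation:integer}
q\,h(p/q)\in\mathbb Z\qquad\text{for every fraction }p/q\in[0,1].
\end{equation}
Further, $|u^*-v^*|=|u-v|$ and
$|(u\oplus u')-(v\oplus v')|\le|u-v|+|u'-v'|$. By induction,
$|\f_\sigma(x)-\f_\sigma(y)|\le\|\sigma\|\,|x-y|$ for every formula
$\sigma$, and so
\begin{equation}
\label{equation:lipschitz}
|h(x)-h(y)|\le n\,|x-y|\qquad\text{for all }x,y\in[0,1].
\end{equation}

\smallskip\noindent
{\it Claim:} If $h\ne0$, then $h(p/q)\neq0$ for some fraction with
$q\le2n$.

\smallskip
Being continuous, $h$ is nonzero at some fraction $p/q$. Choose one
with $q$ least. Then $p$ and $q$ are coprime, and we may assume
$q\ge2$, so that $0<p<q$. The solutions in $\{1,\dots,q-1\}$ of
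$pb\equiv1$ and of $pb\equiv-1\pmod q$ add up to $q$. Taking the
larger, we get integers $a,b$ with
$$
|pb-qa|=1,\qquad q/2\le b<q.
$$
From $0<pb<qb$ it follows that $0\le a\le b$. By the choice of $q$
we have $h(a/b)=0$. Now \eqref{equation:integer} and
\eqref{equation:lipschitz} give
$$
\frac1q\ \le\ \Bigl|h\Bigl(\frac pq\Bigr)-h\Bigl(\frac ab\Bigr)\Bigr|
\ \le\ \frac{n}{bq}.
$$
Thus $q\le2b\le2n$, as claimed.

\smallskip
It is therefore enough to compare $\f_\phi$ and $\f_\psi$ at the
$O(n^2)$ fractions $p/q\in[0,1]$ with $q\le2n$. The numerators of
the two values are found by reading $X$ as $p$, $u^*$ as $q-u$, and
$u\oplus v$ as $\min(q,u+v)$. Altogether this takes $O(n^3)$
additions, subtractions and comparisons of integers between $0$ and
$4n$.
\end{proof}

\section{The word problem of the Behncke-Leptin quotients}

Let $F_n$ be the set of fractions in $[0,1]$ with denominator at
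most $n$.

\begin{lemma}
\label{lemma:evaluation}
There is a polynomial time procedure which, given $\phi$ and $\psi$,
decides whether $\f_\phi(x)=\f_\psi(x)$ for an unknown $x\in[0,1]$.
Its only access to $x$ is through at most $n$ questions of the form
``is $x$ less than, equal to, or greater than $s$?'', with
$s\in F_n$.
\end{lemma}

\begin{proof}
Working upward through the subformulas $\sigma$, compute polynomials
$l_\sigma=aT+b\in\mathbb Z[T]$ by the rules
$$
l_0=0,\quad l_X=T,\quad l_{\alpha^*}=1-l_\alpha,\quad
l_{(\alpha\oplus\beta)}=
\begin{cases}
l_\alpha+l_\beta&\text{if }(l_\alpha+l_\beta-1)(x)<0,\\
1&\text{otherwise.}
\end{cases}
$$
By induction, $l_\sigma(x)=\f_\sigma(x)$ and
$|a|+|b|\le\|\sigma\|$. Finally test whether
$(l_\phi-l_\psi)(x)=0$.

Each test calls for the sign of some $ax+b$ with $|a|+|b|\le n$. If
$a=0$ or $-b/a\notin[0,1]$, this is the sign of $b$. Otherwise one
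question about $s=-b/a\in F_n$ determines it.
\end{proof}

\begin{theorem}
\label{theorem:bl}
Every Behncke-Leptin quotient of $\Mone$ has a polynomial time word
problem.
\end{theorem}

\begin{proof}
Consider $\mathfrak j_r^+$, and let $r'$ be the least element of
$F_n$ greater than $r$. All $x\in(r,r')$ answer the questions of
Lemma \ref{lemma:evaluation} alike: $x>s$ if $s\le r$, and $x<s$ if
$s>r$. Run the procedure with these answers. If it reports equality,
$\f_\phi$ and $\f_\psi$ agree everywhere on $(r,r')$. If not, they
agree nowhere on $(r,r')$. So this one run decides whether
$|\f_\phi-\f_\psi|\in\mathfrak j_r^+$. The case of $\mathfrak j_r^-$
is symmetric.
\end{proof}

\begin{remark}
The lemma also implies Theorem \ref{theorem:farey}. Any $x\in[0,1]$
answers like some $r\in F_n$, or like the points just to the right
of such an $r$. Hence $O(n^2)$ runs cover the whole interval.
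\end{remark}

\section{The word problem of the Effros-Shen quotients}

The {\it left cut} of an irrational $\theta\in[0,1]$ is the problem
of deciding whether $p/q<\theta$. Only the case $0<p<q$ is of
interest. As in \cite{mun-word}, the cut is computable in
{\it exponential time} if $2^{O(L)}$ steps suffice, where $L$ is the
length of $(p,q)$ in binary. Equivalently, it is computable in time
polynomial in $q$.

The next lemma is needed only for the converse in Theorem
\ref{theorem:es} and for Section \ref{section:goedel}. It is a
variant of the construction of Schauder hats by truncated
subtraction, for which see \cite[\S 3.2]{cigdotmun} and
\cite{agu-one}. We abbreviate $(\alpha^*\oplus\beta)^*$ by
$\alpha\ominus\beta$. Its function is $\max(0,\f_\alpha-\f_\beta)$.

\begin{lemma}
\label{lemma:euclid}
Given integers $0<p<q$, one can write down, in time polynomial in
$q$, formulas $\lambda_{p/q}$ and $\rho_{p/q}$ whose functions are
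positive exactly on $[0,p/q)$ and on $(p/q,1]$, respectively.
\end{lemma}

\begin{proof}
We maintain positive integers $a,b$ and formulas $\alpha,\beta$ such
that $a\f_\alpha(x)-b\f_\beta(x)$ has the sign of $qx-p$ for all
$x\in[0,1]$. Start with $a=q-p$, $b=p$, $\alpha=X$, $\beta=X^*$. If
$a>b$, replace $a$ by $a-b$ and $\beta$ by $\beta\ominus\alpha$.
Where $\f_\beta\ge\f_\alpha$, this leaves $a\f_\alpha-b\f_\beta$
unchanged. Elsewhere that difference is positive both before and
after the step. If $a<b$, proceed symmetrically. After fewer than
$q$ steps $a=b$, and we take $\lambda_{p/q}=\beta\ominus\alpha$ and
$\rho_{p/q}=\alpha\ominus\beta$.

Since $\ominus$ costs five symbols, no step changes
$a(\|\alpha\|+5)+b(\|\beta\|+5)$. This number is initially less than
$7q$. So every formula produced has length less than $7q$.
\end{proof}

\begin{theorem}
\label{theorem:es}
Let $\theta\in[0,1]$ be irrational. The word problem of
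$\mathfrak F_\theta$ is solvable in polynomial time iff the left cut
of $\theta$ is computable in exponential time. It is decidable iff
the left cut is decidable.
\end{theorem}

\begin{proof}
The word problem asks whether $\f_\phi(\theta)=\f_\psi(\theta)$.
Lemma \ref{lemma:evaluation} reduces it to at most $n$ instances of
the cut, each with $q\le n$. Conversely, $p/q<\theta$ iff the
instance $(\lambda_{p/q},0)$ has a positive answer.
\end{proof}

\begin{corollary}
\label{corollary:examples}
For irrational $\theta\in[0,1]$, each of the following conditions
gives $\mathfrak F_\theta$ a polynomial time word problem:
\begin{itemize}
\item[(i)] $\theta$ is algebraic;
\item[(ii)] $\theta=1/e$;
\item[(iii)] the partial quotients $a_0,\dots,a_m$ of $\theta$ can
be listed in $2^{O(m)}$ steps;
\item[(iv)] $\theta=\pi-3$.
\end{itemize}
\end{corollary}

\begin{proof}
For $0<p<q$ we compare $p/q$ with $\theta$ in time polynomial in
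$q$.

\smallskip
(i) The minimal polynomial $P$ of $\theta$ changes sign at $\theta$.
Fix a rational interval around $\theta$ containing no other root of
$P$. For $p/q$ outside this interval the comparison is immediate.
For $p/q$ inside, it is settled by the sign of $P(p/q)$.

\smallskip
(ii) Let $m=2q+1$ and $s=\sum_{j=0}^m(-1)^j/j!$. Then
$s<1/e<s+1/m!$, and both $s$ and $p/q$ are integer multiples of
$1/m!$. Hence $p/q<1/e$ iff $p/q\le s$. The integers involved have
$O(q\log q)$ digits.

\smallskip
(iii) Euclid's algorithm gives the continued fraction
$p/q=[b_0,\dots,b_m]$ with $m=O(\log q)$. So $a_0,\dots,a_m$ can be
listed in time polynomial in $q$. Each passage to the next complete
quotient reverses the order. Thus $\theta-p/q$ has the sign of
$(-1)^j(a_j-b_j)$ for the first $j\le m$ with $a_j\ne b_j$, and the
sign of $(-1)^m$ if there is no such $j$.

\smallskip
(iv) Mahler \cite{mah} proved that $|\pi-c/q|>q^{-42}$ for all
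integers $c,q\ge2$. Taking $c=p+3q$, we see that it suffices to know
$\pi$ within $q^{-42}$. For this, sum $O(\log q)$ terms of the power
series in $\pi=4\arctan\frac12+4\arctan\frac13$.
\end{proof}

\section{G\"odel incompleteness in the quotients of $\Mone$}
\label{section:goedel}

A word problem is {\it G\"odel incomplete} if its set of positive
instances is recursively enumerable but not decidable. The following
results are \cite[Theorems 8.1 and 8.3]{mun-word}. We keep the ideas
of the original proofs, in particular the use of functions
concentrated near the points $1/k$, and take the necessary formulas
from Lemma \ref{lemma:euclid}.

\begin{theorem}
The word problem of a primitive quotient of $\Mone$ is never G\"odel
incomplete. Unless the quotient is an Effros-Shen algebra, it is
solvable in polynomial time.
\end{theorem}

\begin{proof}
For rational $r$, Lemma \ref{lemma:evaluation} with $x=r$ handles
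$\mathfrak j_r$, and Theorem \ref{theorem:bl} handles
$\mathfrak j_r^\pm$. Suppose the positive instances for
$\mathfrak F_\theta$ can be enumerated. Exactly one of
$(\lambda_{p/q},0)$ and $(\rho_{p/q},0)$ will appear, and this tells
us whether $p/q<\theta$. By Theorem \ref{theorem:es} the word
problem is decidable.
\end{proof}

\begin{theorem}
There is an explicit quotient of $\Mone$ whose word problem is
G\"odel incomplete.
\end{theorem}

\begin{proof}
Fix a recursively enumerable undecidable set
$S\subseteq\{3,4,\dots\}$, for instance a translate of the halting
set. For $k\ge3$ let
$$
\eta_k=\rho_{1/(k+1)}\ominus(\rho_{1/(k+1)}\ominus\lambda_{1/(k-1)}).
$$
Its function is the minimum of those of $\rho_{1/(k+1)}$ and
$\lambda_{1/(k-1)}$, so it is positive at $1/j$ iff $j=k$. Let the
ideal $\mathfrak i$ consist of all $f\le\f_\sigma$, where $\sigma$
ranges over the finite $\oplus$-sums of formulas $\eta_j$ with
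$j\in S$, repetitions allowed.

Evaluation at $1/k$ shows that $\f_{\eta_k}\in\mathfrak i$ iff
$k\in S$. So the quotient given by $\mathfrak i$ has an undecidable
word problem. On the other hand, $(\phi,\psi)$ is a positive
instance iff, for some such $\sigma$, both
$(\phi\ominus\psi)\ominus\sigma$ and $(\psi\ominus\phi)\ominus\sigma$
define the zero function. The sums $\sigma$ can be enumerated, and
each can be tested by Theorem \ref{theorem:farey}.
\end{proof}

\section{Concluding Remarks}

The algorithm for $\Mone$, evaluation at all fractions of small
denominator, is that of \cite{mun-word}. The saving lies in the
proof that it is correct. For the quotients, the computation of
germs and the search for an interval of linearity around $\theta$
both disappear. Table \ref{table:comparison} sums up the changes.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|l|p{5.3cm}|p{4.3cm}|}
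\hline
{\sc algebra} & {\sc tools in} \cite{mun-word} & {\sc tools here}\\
\hline\hline
$\Mone$ &
Linear pieces, one-sided derivatives, a formula for the distance,
position of a maximum &
A counterexample of least denominator\\
\hline
$\mathcal A_{k,q}$ &
Germs, computed by a case analysis of derivatives &
One run of Lemma \ref{lemma:evaluation}\\
\hline
$\mathfrak F_\theta$ &
Unimodularity, upper and lower bounds for convergents, intervals of
linearity &
One run of Lemma \ref{lemma:evaluation}, comparing $\theta$ with
fractions\\
\hline
\end{tabular}
\end{center}
\caption{\small The ingredients of the polynomial time bounds.}
\label{table:comparison}
\end{table}

Since the proof of Theorem \ref{theorem:farey} uses so little, it
applies unchanged when the language is enlarged by $\min$, $\max$ or
$|u-v|$. Each of these preserves the sets $\{0,1/q,\dots,1\}$ and
does not increase distances in either argument.

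\end{document}
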